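\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumptions}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}

\title{A Feller test for sandwiched processes\\ driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a singular drift keeps an equation driven by fractional Brownian motion away from a barrier. For every Hurst index $H\in(0,1)$ and every drift whose singularity satisfies a monotonicity condition, we prove a necessary and sufficient integral test. For $H=1/2$ it is Feller's test. In particular, there is a constant $a_H\in(0,\infty)$ such that the drift $ay^{1-1/H}$ keeps the solution positive if and only if $a\ge a_H$. Above this threshold we find the exact range of finite inverse moments. As applications, we obtain the Feller condition for the fractional CKLS/CEV model and extend the convergence of the drift-implicit Euler scheme to critical drifts.
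\end{abstract}

\noindent\textbf{Keywords:} sandwiched process, Feller test, fractional Brownian motion, singular drift, inverse moments\\
\textbf{MSC 2020:} 60H10; 60G22; 60G17; 60H35; 91G30

\section*{Introduction}

We consider the stochastic differential equation
\begin{equation}\label{eq:SDE}
Y(t)=Y(0)+\int_0^t b(s,Y(s))\,ds+B(t),\quad t\in[0,T],
\end{equation}
where $B$ is a fractional Brownian motion (fBm) with Hurst index $H\in(0,1)$. The drift repels $Y$ from a lower barrier $\varphi$, and possibly also from an upper barrier $\psi$. Following Di Nunno, Mishura and Yurchenko-Tytarenko \cite{DMY20,DMY22}, we call $Y$ \emph{sandwiched} if it almost surely never reaches a barrier. Their existence theory, inverse moment bounds and numerical scheme require a repulsion of order $(y-\varphi(t))^{-q}$ with $q$ strictly larger than
\[
\gamma:=\frac1H-1 .
\]
For $H=1/2$ this excludes the two classical examples, the square root of the Cox--Ingersoll--Ross (CIR) process and the Tsallis--Stariolo--Borland (TSB) process. Both have $q=\gamma=1$, and whether they are sandwiched is decided by Feller's test \cite{Feller}. That test rests on the Markov property, which is lost for $H\neq1/2$.

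In this paper we prove a Feller test for all $H$. We construct an exponent $\theta(a)=\theta_H(a)$, $a>0$, show that the equation $\theta(a_H)=1$ has exactly one solution, and show that $k_H:=\theta'(a_H)/H$ exists and is positive. The main results are the following.
\begin{itemize}
\item[\textbf{(I)}] Suppose that $b(t,y)=\beta(y-\varphi(t))+O(1)$ near $\varphi$, where $\beta$ is regular in the sense of Section~\ref{sec:prelim}. This covers all functions built from powers, logarithms and exponentials. Then $Y$ almost surely avoids $\varphi$ \emph{if and only if}
\begin{equation}\label{eq:J}
\mathcal J(\beta):=\int_0^1\exp\left\{k_H\int_x^1\big(y^{\gamma}\beta(y)-a_H\big)\frac{dy}{y}\right\}\frac{dx}{x}
\end{equation}
is infinite (Theorem~\ref{th:test}). For $\beta(x)=ax^{-\gamma}$ the condition is $a\ge a_H$.
\item[\textbf{(II)}] For $\beta(x)=ax^{-\gamma}$ with $a>a_H$, and under a global upper bound on $b$, the moment $\E\sup_{t\le T}(Y(t)-\varphi(t))^{-r}$ is finite \emph{if and only if} $r<(\theta(a)-1)/H$ (Theorem~\ref{th:moments}).
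\end{itemize}
For $H=1/2$ one has $a_H=1/2$ and $k_H=2$, so that \eqref{eq:J} is Feller's scale integral $\int_0^1\exp\{2\int_x^1\beta\}\,dx$. For $H\ne1/2$ we have no closed formula for these two constants. We do give explicit two-sided bounds on $\theta$ and $a_H$, and the bounds on $a_H$ are asymptotically sharp as $H\to1$.

Positivity for $q>\gamma$ was proved for $H>1/2$ in \cite{HNS,MY18,ZY}, and for general H\"older noises in \cite{DMY20}. These proofs compare the drift with the H\"older modulus of the noise. They cannot reach $q=\gamma$, for any value of $a$, because fBm is not $H$-H\"older continuous. For $q=1$ and $H<1/2$, generalized solutions which may touch zero were constructed in \cite{MY19,MR,ST}. To our knowledge, neither a necessary and sufficient criterion nor the existence of a critical constant was known for any $H\ne1/2$.

Our starting point is that a hitting time is an exceptional time for the noise: looking backwards from it, $B$ must outrun the drift on all small scales. This viewpoint comes from the theory of Brownian slow points \cite{Davis,GP}, and our use of a first and a second moment is modelled on Lyons' criterion for percolation on trees \cite{Lyons}. To decide the borderline cases, we need the probability of outrunning the drift up to a constant factor. We obtain it from the fact that this event is increasing in the noise, and jointly convex in the noise and in $a^H$. The estimate is related to Gaussian persistence \cite{Molchan}. In that subject Cameron--Martin shifts were used to move barriers in \cite{AD}. Sharp persistence asymptotics for rough fBm are the subject of the recent paper \cite{Monch}, in which Harg\'e's inequality \cite{Harge} also appears.

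Section~\ref{sec:prelim} fixes the setting and lists the results we quote. Section~\ref{sec:exponent} constructs $\theta$, and Section~\ref{sec:test} proves the test. Section~\ref{sec:moments} treats inverse moments and the numerical scheme. Section~\ref{sec:examples} contains examples.

\section{Preliminaries and assumptions}\label{sec:prelim}

The fBm $B$ is defined on $\R$ and normalized by $\E B(1)^2=1$. By self-similarity we may and do take $T=1$.

\begin{assumption}\label{as}
The following conditions are in force throughout.
\begin{itemize}
\item[\textbf{(A1)}] The function $\varphi$ is H\"older continuous of some order $H'\in(H,1]$. Either $\psi\equiv+\infty$ (\emph{one-sided case}), or $\psi>\varphi$ is also $H'$-H\"older continuous (\emph{two-sided case}). The initial value $Y(0)\in(\varphi(0),\psi(0))$ is deterministic.
\item[\textbf{(A2)}] The drift $b$ is continuous on $\mathcal D:=\{(t,y):t\in[0,1],\ \varphi(t)<y<\psi(t)\}$ and Lipschitz in $y$ on compact subsets of $\mathcal D$.
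\end{itemize}
\end{assumption}

For each path of $B$, \eqref{eq:SDE} is an ordinary differential equation for $Y-B$. It has a unique maximal solution, which can cease to exist only by leaving every compact subset of $\mathcal D$. Solutions with ordered initial values stay ordered. Put $X:=Y-\varphi$ and
\[
\tau:=\lim_{\varepsilon\downarrow0}\ \inf\{t:\ Y(t)\text{ is defined and }X(t)\le\varepsilon\},\qquad\inf\emptyset:=\infty .
\]
We say that $Y$ \emph{reaches} $\varphi$ if $\tau\le1$.

\begin{remark}\label{rem:strip}
For small $\varepsilon$ the drift is bounded on the strip $\varepsilon/2\le X\le\varepsilon$. Hence the time needed to cross this strip has a positive lower bound, which depends on the path only through the modulus of continuity of $B$. In particular, $X(t)\to0$ as $t\uparrow\tau$ on $\{\tau\le1\}$.
\end{remark}

We write a continuous function $\beta:(0,1]\to\R$ in the form
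\begin{equation}\label{eq:delta}
\beta(x)=\big(a_H-\delta(\log(1/x))\big)x^{-\gamma},\quad\text{so that}\quad
\mathcal J(\beta)=\int_0^\infty\exp\Big\{-k_H\int_0^s\delta(v)\,dv\Big\}ds .
\end{equation}
The constants $a_H$ and $k_H$ are defined in Theorem~\ref{th:theta}. We call $\beta$ \emph{regular} if $\delta(s)$ is monotone for large $s$ and $s\delta(s)$ has a limit in $[-\infty,\infty]$ as $s\to\infty$.

The noise seen backwards from time $t$, and its version in logarithmic time, are
\[
W_t(u):=B(t-u)-B(t),\quad u\ge0,\qquad U_t(s):=e^{-Hs}W_t(e^s),\quad s\in\R .
\]
If $Y$ is defined on $[0,t]$, then $\xi(u):=X(t-u)$ satisfies
\begin{equation}\label{eq:back}
\xi(u)+\int_0^u b(t-v,Y(t-v))\,dv=\xi(0)+W_t(u)+\varphi(t)-\varphi(t-u).
\end{equation}
Each $U_t$ has the law of one stationary Gaussian process $U$, whose correlation function is
\[
\rho(s)=\tfrac12e^{-H|s|}+\tfrac12e^{H|s|}\big(1-(1-e^{-|s|})^{2H}\big).
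\]
Put $\kappa:=H^2(1-H)$ and $g_\sigma(s):=e^{-\kappa|s-\sigma|}$. Then $\kappa<\min\{H,1-H\}$, $\gamma\kappa<H$ and
\[
\tfrac12e^{-H|s|}\le\rho(s)\le2e^{-\kappa|s|}.
\]
A centered continuous Gaussian process $V$ on an interval is called \emph{admissible} if
\begin{equation}\label{eq:adm}
\E V(s)^2\le1,\qquad \E(V(s)-V(v))^2\le C_0|s-v|^{2H},\qquad \E V(s)V(v)\ge C_0^{-1}e^{-H|s-v|},
\end{equation}
where $C_0$ is a sufficiently large constant depending only on $H$. The process $U$ is admissible.

A set $D$ of continuous functions is \emph{increasing} if $f\in D$ and $\tilde f\ge f$ imply $\tilde f\in D$. Besides the Cameron--Martin formula, we use the following known results.

\begin{theorem}\label{th:gauss}
Let $V,V_1,V_2$ be centered, continuous and jointly Gaussian. Membership in a subset of $C(I)$, where $I$ is a compact interval, refers to the restriction to $I$.
\begin{itemize}
\item[\textbf{(G1)}] \emph{(\cite{Borell74})} The law of $V$ on $C(I)$ is log-concave.
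\item[\textbf{(G2)}] \emph{(\cite{Harge})} Let $A=\{V\in D\}$ with $D\subset C(I)$ open and convex, $\Pp(A)>0$, and let $m=\E[V\mid A]$. Then $\E[\Psi(V-m)\mid A]\le\E\Psi(V)$ for every convex $\Psi\ge0$ depending on finitely many coordinates, and hence for increasing limits of such $\Psi$.
\item[\textbf{(G3)}] \emph{(\cite{JPP})} Let $D_1,D_2$ be open and increasing. If $\Cov(V_1(s),V_2(v))\ge0$ for all $s,v$, then $\Pp(V_1\in D_1,V_2\in D_2)\ge\Pp(V_1\in D_1)\Pp(V_2\in D_2)$. If all these covariances are nonpositive, the reverse inequality holds.
\item[\textbf{(G4)}] \emph{(\cite{Borell75})} Let $Q<\infty$ be the supremum of the absolute values of countably many centered jointly Gaussian variables with variances at most $\sigma^2$. Then $\Pp(Q>\E Q+x)\le e^{-x^2/(2\sigma^2)}$ for $x\ge0$. By integration, for every event $A$ of positive probability,
\begin{equation}\label{eq:entropy}
\E[Q^2\mid A]\le2\E Q^2+4\sigma^2(1-\log\Pp(A)).
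\end{equation}
\item[\textbf{(G5)}] \emph{(\cite{Molchan})} $\Pp(\sup_{[0,t]}B<1)=t^{H-1+o(1)}$ as $t\to\infty$.
\end{itemize}
\end{theorem}

Statements \textbf{(G2)} and \textbf{(G3)} are usually given in finite dimensions. The first applies here because, by \textbf{(G1)}, the conditional probability of $A$ given finitely many coordinates is log-concave. The second extends by piecewise linear interpolation and by approximating $\one_{D_i}$ with the increasing continuous functionals $\min\{1,n\operatorname{dist}(\cdot,D_i^c)\}$.

\begin{notation}
The letter $C$ stands for a finite positive constant whose value may vary. We write $F\asymp G$ if $G/C\le F\le CG$. For a function $f$ on an interval $I$ we put $\|f\|_*:=\sum_{k\in\mathbb Z}\sup_{I\cap[k,k+1]}|f|$. Note that $\|g_\sigma\|_*\le C$ uniformly in $\sigma$.
\end{notation}

\section{The boundary exponent}\label{sec:exponent}

Let $I$ be a compact interval with left endpoint $r$, and let $c:I\to[0,\bar c]$ be Borel. In this section constants may depend on $H$ and $\bar c$, but never on $I$. For a Borel function $x:I\to(0,\infty)$ put
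\[
\mathcal T_Ix(s):=x(s)+\int_r^se^{-H(s-v)}c(v)^{1/H}x(v)^{-\gamma}\,dv,
\]
and define
\[
D_I(c):=\Big\{f\in C(I):\ \inf_I(f-\mathcal T_Ix)>0\text{ for some such }x\Big\},\qquad p_c(I):=\Pp(U\in D_I(c)).
\]
We call $x$ a \emph{witness} for $f$, and we omit $c$ when it is clear. The substitution $\xi(u)=u^Hx(\log u)$ gives
\begin{equation}\label{eq:realtime}
u^H\,\mathcal T_Ix(\log u)=\xi(u)+\int_{e^r}^uc(\log v)^{1/H}\xi(v)^{-\gamma}\,dv .
\end{equation}
Thus the event $\{U_t\in D_I(a^H)\}$ is an inequality version of \eqref{eq:back} for the drift $ax^{-\gamma}$, restricted to the scales $\log u\in I$.

\begin{lemma}\label{lem:sets}
There are constants $K_0,R_0$ such that the following hold.
\begin{itemize}
\item[1)] The set $D_I(c)$ is open and increasing, and contains every $f\ge R_0$. It shrinks when $c$ increases, and $D_I(zc)=zD_I(c)$ for $z>0$. If $f\in D_I$ and $J\subset I$, then $f\in D_J$.
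\item[2)] The set of pairs $(f,c)$ with $f\in D_I(c)$ is convex.
\item[3)] If $f\in D_{[r,\sigma]}$ and $f\in D_{[\sigma,r']}$, then $f+K_0g_\sigma\in D_{[r,r']}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part 1) follows from the definition; the witness $x\equiv1$ gives $R_0=2+\bar c^{1/H}/H$. Part 2) holds because $(c,x)\mapsto c^{1+\gamma}x^{-\gamma}$ is convex and $1+\gamma=1/H$.

For 3), let $x_1,x_2$ be the two witnesses. Take $x=x_1+g_\sigma$ on $[r,\sigma]$ and $x=x_2$ on $(\sigma,r']$. For $s\le\sigma$ we have $\mathcal T_{[r,r']}x(s)\le\mathcal T_{[r,\sigma]}x_1(s)+g_\sigma(s)$. For $s>\sigma$,
\[
\mathcal T_{[r,r']}x(s)-\mathcal T_{[\sigma,r']}x_2(s)\le\bar c^{1/H}\int_{-\infty}^\sigma e^{-H(s-v)}e^{\gamma\kappa(\sigma-v)}dv\le\frac{\bar c^{1/H}}{H-\gamma\kappa}\,g_\sigma(s).\qedhere
\]
\end{proof}

The next lemma is the main estimate. It shows that a summable shift changes the probability of $D_I$ by a bounded factor, however long $I$ is.

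\begin{lemma}\label{lem:key}
Let $V$ be admissible and let $f_0\in C(I)$ satisfy $f_0\ge-R$. There is $C=C(H,\bar c,R)$ with the following properties.
\begin{itemize}
\item[1)] For every $f\in C(I)$,
\[
0<\Pp(V+f_0+f\in D_I)\le e^{C\|f\|_*}\,\Pp(V+f_0\in D_I).
\]
\item[2)] Let $S_t(\sigma):=\sup_{s\le\sigma}e^{H(s-\sigma)}|U_t(s)|=e^{-H\sigma}\sup_{u\le e^\sigma}|W_t(u)|$. For all $\sigma\in\R$ and $x\ge0$,
\[
\Pp\big(S_t(\sigma)\ge x\mid U_t+f_0\in D_I\big)\le Ce^{-x^2/C}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Phi(f):=\log\Pp(V+f_0+f\in D_I)$ and $A:=\{V+f_0\in D_I\}$. The function $\Cov(V(s),V(\cdot))$ is a strictly positive Cameron--Martin direction, so $\Pp(\min_IV\ge x)>0$ for every $x$. Hence $\Phi$ is finite. It is nondecreasing, and it is concave by \textbf{(G1)}. It is therefore locally bounded and continuous on $C(I)$, and has a supergradient at zero. In other words, there is a finite measure $\nu$ on $I$ such that
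\begin{equation}\label{eq:super}
\Phi(f)-\Phi(0)\le\int f\,d\nu,\qquad f\in C(I).
\end{equation}
Monotonicity of $\Phi$ gives $\nu\ge0$. To prove 1), it suffices to bound $q:=\max_{k\in\mathbb Z}\nu([k,k+1])$.

By the Cameron--Martin formula,
\[
\Phi\big(x\Cov(V(s),V(\cdot))\big)=\log\E\big[\one_A\exp\{xV(s)-x^2\E V(s)^2/2\}\big].
\]
This is differentiable at $x=0$. Applying \eqref{eq:super} for both signs of $x$, we obtain
\begin{equation}\label{eq:mean}
m(s):=\E[V(s)\mid A]=\int\Cov(V(s),V(v))\,\nu(dv).
\end{equation}
Assume that $q>0$, let $k$ attain the maximum, and put $J:=I\cap[k-1,k+2]$. By \eqref{eq:adm} and \eqref{eq:mean}, $m\ge q/C_1$ on $J$, where $C_1=C_0e^{2H}$. By \textbf{(G2)} and \eqref{eq:adm},
\[
\E\big[\max_J|V-m|\bigm|A\big]\le\E\max_J|V|\le C_2 .
\]
Put $z:=q/C_1-2C_2-R-R_0$. If $z\le0$, then $q$ is bounded as required. Otherwise let $\chi$ be continuous with $0\le\chi\le1$, equal to $1$ on $[k,k+1]$ and to $0$ outside $(k-1,k+2)$.

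Given $A$, with probability at least $1/2$ the function $V+f_0-z\chi$ is at least $R_0$ on $J$, and so belongs to $D_J$. On the at most two remaining closed subintervals of $I$ it equals $V+f_0$, and so belongs to the corresponding sets $D$. Applying Lemma~\ref{lem:sets}, 3) at most twice, and then \eqref{eq:super}, we get
\[
-\log2\le\Phi\big(K_0g_{k-1}+K_0g_{k+2}-z\chi\big)-\Phi(0)\le Cq-zq .
\]
Thus $q(q/C_1-C)\le\log2$, which bounds $q$.

For 2), take $V=U_t$. Then \eqref{eq:mean} holds for all $s\in\R$, and the bounds on $q$ and $\rho$ give $0\le m\le C$. Apply \textbf{(G2)} to $\Psi(f)=\exp\{\eta\sup_{s\le\sigma}e^{2H(s-\sigma)}f(s)^2\}$. Since $S_t(\sigma)$ has the law of $\sup_{[0,1]}|B|$, the expectation $\E\Psi(U_t)$ is finite for small $\eta>0$ and does not depend on $\sigma$. Markov's inequality completes the proof.
\end{proof}

We next show that different scales, and different times, are independent up to constant factors.

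\begin{lemma}\label{lem:mult}
\hfill
\begin{itemize}
\item[1)] For $r\le\sigma\le r'$ we have $p_c([r,r'])\asymp p_c([r,\sigma])\,p_c([\sigma,r'])$.
\item[2)] Let $c$ be defined on $(-\infty,0]$, and put $p(n):=p_c([-n,0])$ and $w(n):=e^{-n}/p(n)$ for real $n\ge0$. Then
\[
\E\Big(\int_0^1\one\{U_t\in D_{[-n,0]}\}\,dt\Big)^2\le Cp(n)^2\Big(w(n)+\int_0^nw(k)\,dk\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $V_1,V_2$ be jointly Gaussian admissible processes on $I_1,I_2$ such that
\begin{equation}\label{eq:cross}
\Cov(V_1(s),V_2(v))\le4g_\sigma(s)g_\sigma(v).
\end{equation}
Let $\zeta$ be an independent standard normal variable. All covariances between $V_1+2\zeta g_\sigma$ and $V_2-2\zeta g_\sigma$ are nonpositive. By monotonicity, \textbf{(G3)} and Lemma~\ref{lem:key},
\begin{equation}\label{eq:decouple}
\begin{aligned}
\Pp(|\zeta|\le1)\,&\Pp(V_1\in D_{I_1},V_2\in D_{I_2})\\
&\le\Pp\big(V_1+2(1+\zeta)g_\sigma\in D_{I_1},\ V_2+2(1-\zeta)g_\sigma\in D_{I_2}\big)\\
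&\le\big(\E e^{C|1+\zeta|}\big)^2\,\Pp(V_1\in D_{I_1})\,\Pp(V_2\in D_{I_2}).
\end{aligned}
\end{equation}

1) The restrictions of $U$ to $[r,\sigma]$ and $[\sigma,r']$ satisfy \eqref{eq:cross}, which gives the upper bound. Conversely, by \textbf{(G3)}, Lemma~\ref{lem:sets}, 3) and Lemma~\ref{lem:key},
\[
p_c([r,\sigma])\,p_c([\sigma,r'])\le\Pp(U+K_0g_\sigma\in D_{[r,r']})\le Cp_c([r,r']).
\]

2) Let $t'-t=2e^{-k}$ with $0\le k<n$. Take $V_1=U_t$ on $[-n,0]$ and $V_2=U_{t'}$ on $[-n,-k]$. They involve increments of $B$ over disjoint intervals, so their covariances are nonpositive if $H\le1/2$. If $H>1/2$, then
\[
\Cov(W_t(e^s),W_{t'}(e^v))\le H(2H-1)e^v\int_0^{e^s}(e^{-k}+x)^{2H-2}dx\le e^v\min\{e^{s+(2-2H)k},e^{(2H-1)s}\}.
\]
After division by $e^{H(s+v)}$ the right-hand side equals $e^{-(1-H)(|s+k|+|v+k|)}$. So \eqref{eq:cross} holds with $\sigma=-k$. By \eqref{eq:decouple} and 1),
\[
\Pp(U_t\in D_{[-n,0]},\ U_{t'}\in D_{[-n,0]})\le Cp(n)^2/p(k).
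\]
For $|t'-t|\le2e^{-n}$ we use the bound $p(n)$. Integration over $t$ and $t'$ gives the claim.
\end{proof}

Now let $c$ be constant. By stationarity and Lemma~\ref{lem:mult}, the function $\log p_c([0,L])+C$ is subadditive in $L$, and $\log p_c([0,L])-C$ is superadditive. By Fekete's lemma there is $\vartheta(c)\in[0,\infty)$ such that
\begin{equation}\label{eq:exp}
p_c(I)\asymp e^{-\vartheta(c)|I|}\qquad\text{uniformly in $I$ and }c\in[0,\bar c].
\end{equation}
The function $\vartheta$ is nondecreasing. It is convex by Lemma~\ref{lem:sets}, 2) and \textbf{(G1)}. We also need to know that it has no corners.

\begin{lemma}\label{lem:smooth}
The function $\vartheta$ is differentiable at each $c>0$. With a constant $C=C(H,c)$,
\[
|\vartheta(c+\eta)-\vartheta(c)-\vartheta'(c)\eta|\le C|\eta|^{1+H/4},\qquad|\eta|\le c/2 .
\]
\end{lemma}

\begin{proof}
Fix integers $L,N\ge1$ and $0<|\eta|\le1$. Put $F(c):=\log p_c([0,L])$ and $A:=\{U\in D_{[0,L]}(c)\}$. Let $\zeta=(\zeta_1,\dots,\zeta_d)$, $d\le2NL$, be an orthonormal basis of the span of the variables $U(j/N)$, $0\le j\le NL$. Write
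\[
U(s)=\zeta\cdot y(s)+Z(s),\qquad y(s):=\E[U(s)\zeta],
\]
so that $Z$ is independent of $\zeta$. For integers $0\le k<L$ we have $\zeta\cdot y(k)=U(k)$ and $y(k)\cdot y(s)=\rho(s-k)$. Define
\[
r_k:=\max_{[k,k+1]}|Z|,\qquad z:=12|\eta|\sum_{k=0}^{L-1}r_k\,y(k).
\]
Since $\rho>0$, and $\rho\ge1/6$ on $[0,1]$, we have $z\cdot y\ge|e^{-\eta}-1||Z|$ on $[0,L]$. Hence $e^{-\eta}U\ge(e^{-\eta}\zeta-z)\cdot y+Z$. Given $Z$, we compare the density of $e^{-\eta}\zeta-z$ with that of $\zeta$ and obtain
\[
e^{F(ce^\eta)}=\Pp\big(e^{-\eta}U\in D_{[0,L]}(c)\big)\ge\E\Big[\one_A\exp\big\{\eta d-\tfrac12e^{2\eta}|\zeta+z|^2+\tfrac12|\zeta|^2\big\}\Big].
\]
Apply Jensen's inequality under $\Pp(\cdot\mid A)$ and add the results for $\eta$ and $-\eta$. With $Q_1^2:=\sum_kU(k)^2$ and $Q_2^2:=\sum_kr_k^2$, this gives
\begin{equation}\label{eq:second}
\begin{aligned}
2F(c)-F(ce^\eta)-F(ce^{-\eta})&\le\E\big[\cosh(2\eta)|\zeta+z|^2-|\zeta|^2\bigm|A\big]\\
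&\le C\,\E\big[\eta^2|\zeta|^2+|\eta|Q_1Q_2+\eta^2Q_2^2\bigm|A\big].
\end{aligned}
\end{equation}

We estimate the right-hand side by \eqref{eq:entropy}, using $-\log\Pp(A)\le CL$. For $|\zeta|$ and $Q_1$ one can take $\sigma^2\le C$. Therefore $\E[|\zeta|^2\mid A]\le CNL$ and $\E[Q_1^2\mid A]\le CL$.

The variable $Q_2$ is the supremum of $\sum_kx_kZ(s_k)$ over $|x|\le1$ and $s_k\in[k,k+1]$. Put $\tilde U(s):=U(s)-U(\lfloor Ns\rfloor/N)$, so that $Z=\tilde U-\E[\tilde U\mid\zeta]$. The $H/2$-H\"older constant of $U$ on a unit interval is square integrable, so $\E Q_2^2\le CLN^{-H}$. Moreover,
\[
|\Cov(\tilde U(s_k),\tilde U(s_l))|\le C\min\{N^{-2H},e^{-\kappa|k-l|}\}\le CN^{-H}e^{-\kappa|k-l|/2}.
\]
Passing from $\tilde U$ to $Z$ does not increase the variance of a linear combination, so we can take $\sigma^2\le CN^{-H}$. Therefore $\E[Q_2^2\mid A]\le CLN^{-H}$.

It follows that \eqref{eq:second} is at most $CL(N\eta^2+|\eta|N^{-H/2})$. Take $N=\lceil|\eta|^{-1/2}\rceil$, divide by $L$ and let $L\to\infty$:
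\[
\vartheta(ce^\eta)+\vartheta(ce^{-\eta})-2\vartheta(c)\le C|\eta|^{1+H/4}.
\]
Let $l\ge0$ be a subgradient of $\vartheta$ at $c$. The two numbers $\vartheta(ce^{\pm\eta})-\vartheta(c)-lc(e^{\pm\eta}-1)$ are nonnegative, and their sum is at most $C|\eta|^{1+H/4}$. This proves the lemma.
\end{proof}

We can now state the main result of this section. Below, $\mathrm B$ is Euler's beta function.

\begin{theorem}\label{th:theta}
Put $\theta(a):=\vartheta(a^H)$ and
\[
\mu_H:=\frac{(\gamma/H)^{2H}}{4(1-H)^2\,\mathrm B(1-H,2H)}.
\]
\begin{itemize}
\item[1)] For all $a>0$ we have $\mu_Ha^{2H}\le\theta(a)\le\big(\sqrt{1-H}+\sqrt{\mu_H}\,a^H\big)^2$.
\item[2)] There is a unique $a_H\in(0,\infty)$ with $\theta(a_H)=1$. The number $k_H:=\theta'(a_H)/H$ exists and is positive, and
\[
\big(1-\sqrt{1-H}\big)^2\le\mu_H\,a_H^{2H}\le1 .
\]
In particular, $a_H\sim2/\sqrt{1-H}$ as $H\to1$.
\end{itemize}
\end{theorem}

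\begin{proof}
Elementary calculus gives
\[
j:=\min_{x>0}\Big(x+\frac{a}{H}x^{-\gamma}\Big)=\frac{(a\gamma/H)^H}{1-H},\qquad
\Sigma:=\int_\R\rho=\int_0^1\frac{u^{2H}+1-(1-u)^{2H}}{u^{H+1}}\,du=2\mathrm B(1-H,2H).
\]
Thus $j^2/(2\Sigma)=\mu_Ha^{2H}$. If $U\in D_{[0,L]}(a^H)$ with witness $x$, then
\[
\int_0^LU\ge\int_0^L\Big(x(v)+\frac{a(1-e^{-H(L-v)})}{H}x(v)^{-\gamma}\Big)dv\ge j\Big(L-\frac1H\Big).
\]
The variance of $\int_0^LU$ is at most $\Sigma L$, so the Gaussian tail bound gives the lower estimate in 1).

For the upper estimate, let $\mathcal A:=\{f:f+g_0>0\text{ on }[0,L]\}$. By \textbf{(G5)}, $\Pp(U\in\mathcal A)\ge e^{-(1-H)L+o(L)}$. Take $j'>j$ and put
\[
f_L(s):=\frac{j'}{\Sigma}\int_{-\sqrt L}^{L+\sqrt L}\rho(s-v)\,dv .
\]
Its Cameron--Martin norm satisfies $|f_L|^2\le j'^2(L+2\sqrt L)/\Sigma$. For large $L$ we have $f_L\ge j$ on $[0,L]$. In that case $U-f_L\in\mathcal A$ implies $U+g_0\in D_{[0,L]}(a^H)$, with a constant witness. The Cameron--Martin formula, H\"older's inequality and Lemma~\ref{lem:key} give, for $r>1$,
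\[
\Pp(U\in\mathcal A)^r\exp\Big\{-\frac{r|f_L|^2}{2(r-1)}\Big\}\le\Pp(U-f_L\in\mathcal A)\le Ce^{-\theta(a)L}.
\]
Letting $L\to\infty$ and $j'\downarrow j$, we find $\theta(a)\le r(1-H)+\frac{r}{r-1}\mu_Ha^{2H}$. It remains to optimize over $r$.

By 1), the convex function $\vartheta$ is below $1$ near zero and tends to infinity. It therefore takes the value $1$ exactly once, and with positive slope. The rest of 2) follows from Lemma~\ref{lem:smooth}, from 1), and from $\mu_H\sim(1-H)/4$ as $H\to1$.
\end{proof}

\section{The Feller test}\label{sec:test}

Three auxiliary lemmas precede the main theorem. The first one extends \eqref{eq:exp} to coefficients that converge slowly to the critical value $c_H:=a_H^H$.

\begin{lemma}\label{lem:slow}
Let $\delta_0(s)$ be nonnegative and nonincreasing for large $s$, with $\delta_0(s)=O(1/s)$. Put $\delta(s):=\delta_0(s\vee s_1)$ for $s\in\R$, and
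\[
c_\pm(-s):=\big(a_H-\delta(Hs\pm\sqrt s)\big)^H,\qquad s\ge0 .
\]
If $s_1$ is large enough, then $\delta\le a_H/2$ and, for both signs,
\begin{equation}\label{eq:w}
\frac{e^{-n}}{p_{c_\pm}([-n,0])}\asymp\exp\Big\{-k_H\int_0^{Hn}\delta(v)\,dv\Big\},\qquad n\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By monotonicity it is enough to consider integers $n\ge1$. For a Borel function $f:[0,n]\to[-c_H/2,c_H/2]$, let $c_f(s):=c_H-f(-s)$ and
\[
F(f):=\log p_{c_f}([-n,0])+n-\vartheta'(c_H)\int_0^nf .
\]
The functional $F$ is concave by Lemma~\ref{lem:sets}, 2) and \textbf{(G1)}. Put $\epsilon:=(1+H/4)^{-1}<1$ and $f_l:=\frac{c_H}2l^{-\epsilon}\one_{[0,l)}$ for $l=1,\dots,n$. Lemma~\ref{lem:mult}, 1), estimate \eqref{eq:exp} and Lemma~\ref{lem:smooth} give $|F(0)|\le C$ and $|F(\pm f_l)|\le C$, uniformly in $l$ and $n$. By concavity, $F\ge-C$ on the convex hull $\mathcal K$ of the functions $\pm f_l$. Also $F(f)\le2F(0)-F(-f)$. Hence $|F|\le C$ on $\mathcal K$.

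Let $d(s):=c_H-c_\pm(-s)$. This function is nonincreasing, because $Hs-\sqrt s$ increases wherever it is positive. It satisfies $0\le d(s)\le C\min\{\delta_0(s_1),(1+s)^{-1}\}$, with $C$ independent of $s_1$. Consider either of the step functions $d(\lfloor s\rfloor)$ and $d(\lfloor s\rfloor+1)$ on $[0,n)$. Let $d_l$ be its value on $[l-1,l)$ and put $d_{n+1}:=0$. The step function is a nonnegative combination of the $f_l$, with total weight
\[
\frac2{c_H}\sum_{l=1}^n(d_l-d_{l+1})l^\epsilon\le\frac2{c_H}\sum_{l=1}^nd_l\,l^{\epsilon-1}\le C\sum_{l\ge1}\min\{\delta_0(s_1),l^{-1}\}\,l^{\epsilon-1}.
\]
For large $s_1$ this is at most $1$, so both step functions lie in $\mathcal K$. They enclose $d$, and their integrals differ by at most $d(0)$. Since $p_c$ is monotone in $c$, we get $|F(d)|\le C$.

Finally, $d(s)=Ha_H^{H-1}\delta(Hs\pm\sqrt s)+O((1+s)^{-2})$. For large $s$ substitute $v=Hs\pm\sqrt s$, so that $ds=H^{-1}(1+O(v^{-1/2}))\,dv$. Since $\delta(v)=O(1/v)$,
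\[
\vartheta'(c_H)\int_0^nd(s)\,ds=\vartheta'(c_H)a_H^{H-1}\int_0^{Hn}\delta+O(1)=k_H\int_0^{Hn}\delta+O(1).\qedhere
\]
\end{proof}

The second lemma replaces the strong Markov property. We realize $B$ by the representation \cite{MVN}
\[
B(t)=b_H\int_\R\big((t-r)_+^{H-1/2}-(-r)_+^{H-1/2}\big)\,dM(r),
\]
where $M$ is a two-sided Brownian motion and $b_H>0$ is a constant. Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by the increments of $M$.

\begin{lemma}\label{lem:restart}
Let $c:(-\infty,0]\to[0,\bar c]$ be Borel and let $\tau'$ be a stopping time with values in $[0,1]$. There is an $\mathcal F_{\tau'}$-measurable random set $G\subset[0,\infty)$, almost surely of lower density at least $1/2$, such that for $0\le k<n$
\[
\Pp\big(U_{\tau'+e^{-k}}\in D_{[-n,-k]}(c)\bigm|\mathcal F_{\tau'}\big)\ge C^{-1}p_c([-n,-k])\,\one\{k\in G\}.
\]
\end{lemma}

\begin{proof}
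\emph{Step 1: the influence of the past.} Write $B(t+v)-B(t)=R_t(v)+P_t(v)$, where
\[
R_t(v)=b_H\int_0^v(v-r)^{H-1/2}\,dM(t+r)
\]
and, after an integration by parts,
\[
P_t(v)=b_H(\tfrac12-H)\int_0^\infty\big((v+r)^{H-3/2}-r^{H-3/2}\big)\big(M(t)-M(t-r)\big)\,dr .
\]
Integration by parts also defines $R_t$ pathwise, and the decomposition holds for all $t$ simultaneously. The process $P_{\tau'}$ is $\mathcal F_{\tau'}$-measurable. The process $R_{\tau'}$ is independent of $\mathcal F_{\tau'}$ and has the law of $R_0$. Put
\[
O_t(s):=e^{-s/2}\big(M(t)-M(t-e^s)\big),\qquad\Xi_t(k):=\int_\R g_{-k}(s)|O_t(s)|\,ds .
\]
For deterministic $t$, the variable $\Xi_t(k)$ has all exponential moments, and its law does not depend on $t$ or $k$. With $d:=e^{-k}$ and $0<v\le d$, differentiation gives
\[
|P_t'(v)|\le Cv^{H-1}\int_\R e^{-(1-H)|s-\log v|}|O_t(s)|\,ds\le Cv^{H-1}(d/v)^\kappa\,\Xi_t(k).
\]
As $\kappa<H$, it follows that $|P_t(d-u)-P_t(d)|\le C\Xi_t(k)\,ud^{H-1}$ for $0\le u\le d$. Hence, on $(-\infty,-k]$,
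\begin{equation}\label{eq:UV}
|U_{t+d}-V_t|\le C\,\Xi_t(k)\,g_{-k},\qquad\text{where }V_t(s):=e^{-Hs}\big(R_t(d-e^s)-R_t(d)\big).
\end{equation}

\emph{Step 2: the conditional probability.} We claim that $V_0$ is admissible. The two upper bounds in \eqref{eq:adm} hold because $U_d$ is the sum of $V_0$ and an independent process. For the lower bound, note that
\[
\Gamma(v_0,v):=\E(R_0(v)-R_0(v_0))^2=b_H^2\Big(\frac{(v-v_0)^{2H}}{2H}+\int_0^{v_0}\big((v-r)^{H-\frac12}-(v_0-r)^{H-\frac12}\big)^2dr\Big)
\]
increases in $v\ge v_0$. So for $u\le u'\le d$,
\[
2(uu')^H\,\E V_0(\log u)V_0(\log u')=\Gamma(d-u,d)+\Gamma(d-u',d)-\Gamma(d-u',d-u)\ge\frac{b_H^2}{2H}u^{2H},
\]
which proves the claim. By \eqref{eq:UV} with $t=0$, independence and Lemma~\ref{lem:key}, for every $K>0$,
\[
p_c([-n,-k])\le\E e^{C\Xi_0(k)}\,\Pp(V_0\in D_{[-n,-k]})\le C(K)\,\Pp(V_0-Kg_{-k}\in D_{[-n,-k]}).
\]
Together with \eqref{eq:UV} at $t=\tau'$, this proves the inequality of the lemma for $G:=\{k\ge0:\Xi_{\tau'}(k)\le24/\kappa\}$.

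\emph{Step 3: the density of $G$.} For fixed $t$ the process $O_t$ has correlation $e^{-|s|/2}$. By \textbf{(G4)} with $\sigma^2=4n$, we have $\Pp(\int_{-n}^0|O_t|>6n)\le e^{-3n}$. Apply the Borel--Cantelli lemma to the points $t\in e^{-2n}\mathbb Z\cap[0,1]$, $n\in\mathbb N$. Since $M$ is $1/3$-H\"older continuous on $[-1,1]$, moving $t$ by $e^{-2n}$ changes $O_t$ on $[-n,0]$ by $O(e^{-n/6})$. Hence almost surely
\[
\limsup_{n\to\infty}\ \sup_{t\in[0,1]}\frac1n\int_{-n}^0|O_t(s)|\,ds\le6 .
\]
L\'evy's modulus of continuity and the law of the iterated logarithm give $\sup_{t\in[0,1]}|O_t(s)|=O(\sqrt{1+|s|})$ almost surely. Therefore
\[
\int_0^n\Xi_{\tau'}(k)\,dk\le\frac2\kappa\int_{-n}^0|O_{\tau'}(s)|\,ds+O(\sqrt n)\le\Big(\frac{12}{\kappa}+o(1)\Big)n .
\]
So the complement of $G$ has upper density at most $1/2$.
\end{proof}

The third lemma is a deterministic comparison principle.

\begin{lemma}\label{lem:compare}
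Let $0<u_0<u_1$ and $f\in D_{[\log u_0,\log u_1]}(c)$. Let $\xi$, $q$ and $\ell>0$ be continuous on $[u_0,u_1]$. Suppose that
\[
\xi(u)+\int_{u_0}^uq(v)\,dv\ge u^Hf(\log u)+\ell(u),\qquad u\in[u_0,u_1],
\]
and that $q(v)\le c(\log v)^{1/H}\xi(v)^{-\gamma}$ whenever $\xi(v)\ge\ell(v)$. Then $\xi>\ell$ on $[u_0,u_1]$.
\end{lemma}

\begin{proof}
By \eqref{eq:realtime} there are a positive function $\xi_0$ and a number $\eta>0$ such that the continuous function
\[
\xi_1(u):=u^Hf(\log u)-\int_{u_0}^uc(\log v)^{1/H}\xi_0(v)^{-\gamma}dv
\]
satisfies $\xi_1\ge\xi_0+\eta$. The inequality $\xi>\xi_1-\eta+\ell$ holds at $u_0$. Suppose that it first fails at $u$. On $[u_0,u]$ we then have $\xi\ge\xi_0+\ell$, so $q(v)\le c(\log v)^{1/H}\xi_0(v)^{-\gamma}$ there. This gives $\xi(u)\ge\xi_1(u)+\ell(u)$, a contradiction.
\end{proof}

We now come to the main result of the paper.

\begin{theorem}\label{th:test}
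Let $H\in(0,1)$, let Assumptions~\ref{as} hold, let $\beta$ be regular, and let $c_1,y_*>0$.
\begin{itemize}
\item[1)] If $b(t,y)\ge\beta(y-\varphi(t))-c_1$ whenever $y-\varphi(t)\le y_*$, and $\mathcal J(\beta)=\infty$, then almost surely $Y$ does not reach $\varphi$.
\item[2)] If $b(t,y)\le\beta(y-\varphi(t))+c_1$ whenever $y-\varphi(t)\le y_*$, and $\mathcal J(\beta)<\infty$, then $Y$ reaches $\varphi$ with positive probability.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with a reduction. By regularity, the function $\delta$ in \eqref{eq:delta} is of one of three types.
\begin{itemize}
\item It is eventually nonpositive. Then $\mathcal J=\infty$, and in 1) we may replace $\delta$ by $0$.
\item It satisfies $s\delta(s)\to\infty$. Then $\mathcal J<\infty$, and in 2) we may replace $\delta(s)$ by $2/(k_Hs)$ for large $s$.
\item It is eventually nonnegative and nonincreasing, and $\delta(s)=O(1/s)$.
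\end{itemize}
We are free to decrease $y_*$. So in both parts we may assume that $\delta$ is continuous and as in Lemma~\ref{lem:slow}, and that $y_*<\min(\psi-\varphi)$.

Put $a_\pm(u):=c_\pm(\log u)^{1/H}$ for $0<u\le1$. These functions are nonincreasing. Error terms will be absorbed by
\[
h(s):=(1+|s|)^{-2},\qquad\omega(u):=u^Hh(\log u).
\]
Note that $\|h\|_*<\infty$ and that $\omega$ increases on $(0,1]$.

\smallskip
\emph{Proof of 1).} We use the coefficient $c_-$, with $p$ and $w$ as in Lemma~\ref{lem:mult}. For $v=e^{-s}\le1$ and $0<x\le y_*$,
\[
\beta(x)\ge a_-(v)x^{-\gamma}-a_Hv^{H-1}e^{-\gamma\sqrt s}.
\]
Indeed, for $x\le v^He^{\sqrt s}$ this follows from the monotonicity of $\delta$, and for larger $x$ the right-hand side is negative. The integral of the last term over $v\in(0,u)$ is $o(\omega(u))$ as $u\to0$, and so are $u$ and $u^{H'}$.

Suppose that $\Pp(\tau\le1)>0$, and on this event put $\xi(u):=X(\tau-u)$. Let $t\uparrow\tau$ in \eqref{eq:back} and use Remark~\ref{rem:strip}. We find that, for all small $u>0$,
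\begin{equation}\label{eq:attau}
\xi(u)+\int_0^ua_-(v)\xi(v)^{-\gamma}dv\le W_\tau(u)+\omega(u).
\end{equation}
Hence there is a deterministic $k_0\ge0$ such that the event
\[
A:=\{e^{-k_0}\le\tau\le1,\text{ and \eqref{eq:attau} holds for }0<u\le e^{-k_0}\}\in\mathcal F_{\tau\wedge1}
\]
has positive probability. For $n>k_0$ define
\[
N_n:=\int_0^2\one\{U_t+2h\in D_{[-n,-k_0]}\}\,dt .
\]
Lemmas~\ref{lem:key} and~\ref{lem:mult} give $\E N_n\le Cp(n)$, with $C$ independent of $n$.

We show that many times shortly after $\tau$ contribute to $N_n$. Let $k_0<k<n$, $d=e^{-k}$ and $t=\tau+d$. Suppose that $A$ occurs and that $U_t\in D_{[-n,-k]}$. Let $\tilde\xi$ on $[e^{-n},d]$ correspond to a witness through \eqref{eq:realtime}. Extend it by $\tilde\xi(u):=\xi(u-d)$ for $d<u\le e^{-k_0}$. For these $u$, monotonicity of $a_-$ and \eqref{eq:attau} give
\[
\tilde\xi(u)+\int_{e^{-n}}^ua_-(v)\tilde\xi(v)^{-\gamma}dv\le W_t(d)+W_\tau(u-d)+\omega(u-d)\le W_t(u)+\omega(u).
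\]
Thus $U_t+2h\in D_{[-n,-k_0]}$. Consequently,
\[
N_n\ge\one_A\int_{k_0}^n\one\{U_{\tau+e^{-k}}\in D_{[-n,-k]}\}\,e^{-k}dk .
\]
By Lemma~\ref{lem:restart} with $\tau'=\tau\wedge1$ and Lemma~\ref{lem:mult}, 1),
\[
Cp(n)\ge\E N_n\ge C^{-1}p(n)\,\E\Big[\one_A\int_{G\cap[k_0,n]}w(k)\,dk\Big].
\]
Letting $n\to\infty$, we see that $\int_Gw<\infty$ almost surely on $A$.

On the other hand, by \eqref{eq:w} and $\mathcal J(\beta)=\infty$, the function $w$ is comparable to a nonincreasing function with infinite integral. Such a function has infinite integral over every set of positive lower density, since it is a mixture of indicators of intervals starting at $0$. This is a contradiction.

\smallskip
\emph{Proof of 2).} Now we use the coefficient $c_+$. By \eqref{eq:w}, $w$ is bounded and integrable. The sets
\[
\mathcal Z_n:=\{t\in[1/2,1]:U_t-3h\in D_{[-n,0]}\}
\]
decrease in $n$. Their Lebesgue measures satisfy $\E|\mathcal Z_n|\ge p(n)/C$ by Lemma~\ref{lem:key}, and $\E|\mathcal Z_n|^2\le Cp(n)^2$ by Lemma~\ref{lem:mult}, 2). So $\Pp(\mathcal Z_n\neq\emptyset)\ge1/C$ for all $n$. By compactness, with positive probability some $t$ lies in the closure of every $\mathcal Z_n$. The map $t\mapsto U_t\in C([-n,0])$ is continuous and $h>0$, so for this $t$
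\begin{equation}\label{eq:except}
U_t-2h\in D_{[-n,0]}\quad\text{for all }n .
\end{equation}

Fix such a path and such a $t$. Take a rational $t_0<t$ close to $t$, and put $u_1:=t-t_0$. We claim that every solution started at time $t_0$ with $0<X(t_0)\le\omega(u_1)$ reaches $\varphi$ by time $t$. If $u_1$ is small, such a solution satisfies $X\le y_*$ up to time $t$, by Remark~\ref{rem:strip}. So if the claim fails, $\xi(u)=X(t-u)$ is continuous on $[0,u_1]$ with values in $(0,y_*]$. Choose $u_0\in(0,u_1)$ with $\int_0^{u_0}\beta(\xi)\le\xi(0)$. For small $u_1$, \eqref{eq:back} gives
\[
\xi(u)+\int_{u_0}^u\beta(\xi(v))\,dv\ge W_t(u)-Cu^{H'}\ge\big(W_t(u)-2\omega(u)\big)+\omega(u),\qquad u_0\le u\le u_1 .
\]
If $v=e^{-s}$ is small and $x\ge\omega(v)$, then $\log(1/x)\le Hs+\sqrt s$, and hence $\beta(x)\le a_+(v)x^{-\gamma}$. By \eqref{eq:except} and Lemma~\ref{lem:compare}, $X(t_0)=\xi(u_1)>\omega(u_1)$. This contradiction proves the claim.

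By countable additivity there are deterministic $t_0\in(0,1)$ and $x_0\in(0,y_*\wedge X(0))$ for which the following event $A'$ has positive probability: the solution started at time $t_0$ with $X(t_0)=x_0$, and hence every lower one, reaches $\varphi$ by time $1$. This event depends only on the increments of $B$ on $[t_0,1]$.

It remains to bring the solution close to the barrier. Replace $B(t)$ by $B^K(t):=B(t)-K(t\wedge t_0)$, which does not affect $A'$. The drift is bounded near the segment $\{0\}\times[\varphi(0)+x_0/2,Y(0)]$ and on the strip $x_0/2\le X\le x_0$. Therefore, for each path and all large $K$, the solution driven by $B^K$ falls to $X=x_0/2$ before time $t_0$, and cannot climb back to $X=x_0$ by time $t_0$. On $A'$ it then reaches $\varphi$. So for some deterministic $K$ the solution driven by $B^K$ reaches $\varphi$ with positive probability.

Finally, $t\wedge t_0$ extends from $[0,1]$ to a continuous, compactly supported, piecewise linear function $f$. Its Fourier transform satisfies $\int|x|^{1+2H}|\hat f(x)|^2dx<\infty$, so $f$ is a Cameron--Martin direction for $B$. The laws of $B^K$ and $B$ on $[0,1]$ are therefore equivalent, and 2) follows.
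\end{proof}

\begin{remark}\label{rem:two}
The test at the upper barrier is Theorem~\ref{th:test} applied to $-Y$. In the two-sided case, suppose that near each barrier the repulsion is given by a regular function of the distance, up to a bounded term. Then $Y$ is sandwiched on $[0,1]$ if and only if both integrals \eqref{eq:J} diverge. In the one-sided case, explosion to $+\infty$ is excluded by Gronwall's lemma as soon as $b(t,y)\le C(1+|y|)$ for $y-\varphi(t)\ge y_*$.
\end{remark}

\section{Inverse moments and the approximation scheme}\label{sec:moments}

For $q>\gamma$ the distance to the barrier has inverse moments of all orders \cite{DMY20}. At the critical exponent only finitely many survive, and $\theta$ tells which.

\begin{theorem}\label{th:moments}
Let $a\ge a_H$, and suppose that $Y$ is almost surely defined on $[0,1]$. Writing $x=y-\varphi(t)$, assume that
\begin{equation}\label{eq:power}
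b(t,y)\le ax^{-\gamma}+c_1\ \text{ on }\mathcal D,\qquad b(t,y)\ge ax^{-\gamma}-c_1\ \text{ for }x\le y_* .
\end{equation}
\begin{itemize}
\item[1)] For each $t\in(0,1]$ we have $\Pp(X(t)\le\varepsilon)\asymp\varepsilon^{\theta(a)/H}$ as $\varepsilon\to0$. Hence, for $r>0$, $\E X(t)^{-r}<\infty$ if and only if $r<\theta(a)/H$.
\item[2)] If $a>a_H$, then $\Pp(\min_{[0,1]}X\le\varepsilon)\asymp\varepsilon^{(\theta(a)-1)/H}$ as $\varepsilon\to0$. Hence, for $r>0$, $\E\max_{[0,1]}X^{-r}<\infty$ if and only if $r<(\theta(a)-1)/H$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $c\equiv a^H$, $\theta=\theta(a)$ and $\varepsilon=e^{-Hn}$, where $n$ is a large integer. Note that $e^{-n}\varepsilon^{-\gamma}=\varepsilon$. Put $f_1(s):=e^{(H'-H)s}$ for $s\le0$, so that $\|f_1\|_*<\infty$. Let $C_1$ be the sum of $c_1$ and the H\"older constant of $\varphi$. We may assume that $y_*\le X(0)$.

\smallskip
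\emph{Upper bounds.} Put $z:=\lceil1+S_t(-n)\rceil$. We claim that, for each $K\ge1$ and uniformly in $t\in[0,1]$,
\begin{equation}\label{eq:upper}
\Pp(X(t)\le Kz\varepsilon)\le Ce^{-\theta n}.
\end{equation}
On this event let $\xi(u)=X(t-u)$ and $u_1:=\inf\{u:\xi(u)\ge y_*\}\le t$. By \eqref{eq:back},
\[
\xi(u)+\int_0^ua\xi^{-\gamma}\le Kz\varepsilon+W_t(u)+C_1u^{H'},\qquad u\le u_1 .
\]
Let $k$ be the smallest integer in $[0,n]$ with $e^{-k}\le u_1$, and let $k=n$ if there is none. If $k<n$, the last display gives
\[
U_t+Kzg_{-n}+(C_1+1)f_1\in D_{[-n,-k]}.
\]
If $k\ge1$, then $u_1<e^{1-k}$, and the same display at $u=u_1$ gives $y_*\le Ce^{-Hk}(z+S_t(1-k))$. So in all cases
\[
2+S_t(-n)+S_t(1-k)\ge\max\{z,e^{Hk}/C\}.
\]
We now sum over the possible values of $z$ and $k$. We use \eqref{eq:exp} and both parts of Lemma~\ref{lem:key} with $R=0$; for $k=n$ the unconditional Gaussian tail suffices. The probability in \eqref{eq:upper} is at most
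\[
C\sum_{z\ge1}\sum_{k=0}^ne^{Cz}e^{-\theta(n-k)}\exp\{-(z^2+e^{2Hk})/C\}\le Ce^{-\theta n}.
\]
This proves \eqref{eq:upper} and the upper bound in 1).

For 2), split $[0,1]$ into $\lceil e^n\rceil$ equal intervals. Suppose that $X\le\varepsilon$ somewhere in the interval with right endpoint $t$. After the last such time the drift is at most $a\varepsilon^{-\gamma}+c_1$. Hence $X(t)\le C\varepsilon+S_t(-n)\varepsilon$. A union bound and \eqref{eq:upper} give $\Pp(\min X\le\varepsilon)\le Ce^{(1-\theta)n}$.

\smallskip
\emph{Lower bounds.} Fix $t_1\in(0,1]$ and put $K:=C_1+X(0)t_1^{-H'}$. For $t\in[t_1,1]$ let
\[
A_t:=\{U_t-Kf_1\in D_{[-n,0]},\ S_t(-n)\le K_1\}.
\]
By Lemma~\ref{lem:key} we can fix $K_1$ so that $\Pp(A_t)\ge e^{-\theta n}/C$. We claim that $X(t)\le K_2\varepsilon$ on $A_t$, for a large constant $K_2$.

Suppose not, and let $u_0:=e^{-n}$. As long as $u\le u_0$ and $\xi\ge\varepsilon$ on $[0,u]$, \eqref{eq:back} gives $\xi(u)\ge(K_2-a-K_1-C_1)\varepsilon$. So for large $K_2$ we have $\xi\ge\varepsilon$ on all of $[0,u_0]$, and $\int_0^{u_0}a\xi^{-\gamma}\le a\varepsilon\le\xi(0)$. Consequently,
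\[
\xi(u)+\int_{u_0}^ua\xi^{-\gamma}\ge\big(W_t(u)-Ku^{H'}\big)+(K-C_1)u^{H'},\qquad u_0\le u\le t .
\]
Lemma~\ref{lem:compare} yields $X(0)=\xi(t)>(K-C_1)t^{H'}\ge X(0)$, which is impossible. This proves the claim and the lower bound in 1).

For 2), take $t_1=1/2$ and $N:=\int_{1/2}^1\one_{A_t}dt$. Since $\theta>1$, Lemma~\ref{lem:mult}, 2) gives $\E N^2\le Ce^{-2\theta n}e^{(\theta-1)n}$. Therefore
\[
\Pp(\min X\le K_2\varepsilon)\ge\frac{(\E N)^2}{\E N^2}\ge C^{-1}e^{(1-\theta)n}.\qedhere
\]
\end{proof}

With these results, the error analysis of \cite[Section 2]{DMY22} applies to critical drifts. For $t_k=k\Delta$ and $\Delta=1/N$, the drift-implicit Euler scheme is given by $\widehat Y(0)=Y(0)$ and
\[
\widehat Y(t_{k+1})=\widehat Y(t_k)+b(t_{k+1},\widehat Y(t_{k+1}))\Delta+B(t_{k+1})-B(t_k).
\]
It is taken constant on each interval $[t_k,t_{k+1})$.

\begin{corollary}\label{cor:scheme}
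Consider the two-sided case, and let $\lambda\in(0,H)$ and $p>0$. Assume that $\partial_yb\le c_2$ with $0\le c_2\Delta\le1/2$. Assume also that, for all $\varepsilon\in(0,1)$ and all points at distance at least $\varepsilon$ from both barriers,
\[
|b(t,y)-b(t',y')|\le C\varepsilon^{-p}\big(|y-y'|+|t-t'|^\lambda\big).
\]
\begin{itemize}
\item[1)] If the hypothesis of Theorem~\ref{th:test}, 1) holds at both barriers, then the scheme is well defined and $\sup_{[0,1]}|Y-\widehat Y|=O(\Delta^\lambda)$ almost surely.
\item[2)] If \eqref{eq:power} holds at both barriers, $r\ge1$ and $\theta(a)>1+2pHr$, then $\E\sup_{[0,1]}|Y-\widehat Y|^r\le C\Delta^{\lambda r}$.
\end{itemize}
\end{corollary}

\begin{proof}
We follow \cite{DMY22}. The map $y\mapsto y-b(t,y)\Delta$ is an increasing bijection of $(\varphi(t),\psi(t))$ onto $\R$, so the scheme is well defined. By Theorem~\ref{th:test},
\[
\Theta:=1+\max_{[0,1]}(Y-\varphi)^{-1}+\max_{[0,1]}(\psi-Y)^{-1}
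\]
is almost surely finite. Let $\Lambda$ be the $\lambda$-H\"older constant of $B$ on $[0,1]$. Comparison with the midpoint of the barriers gives $|b(t,Y(t))|\le C\Theta^p$. So $Y$ has $\lambda$-H\"older constant at most $C(\Theta^p+\Lambda)$. The errors $e_k=Y(t_k)-\widehat Y(t_k)$ therefore satisfy
\[
(1-c_2\Delta)|e_{k+1}|\le|e_k|+C\Theta^p(\Theta^p+\Lambda)\Delta^{1+\lambda}.
\]
Iteration gives $\sup|Y-\widehat Y|\le C(\Theta^{2p}+\Lambda^2)\Delta^\lambda$, which proves 1). In 2), Theorem~\ref{th:moments} gives $\E\Theta^{2pr}<\infty$, and $\Lambda$ has all moments.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[\emph{Power drifts}]
Let $\varphi\equiv0$ and $b(t,y)=ay^{-q}$ with $a,q>0$. By Theorem~\ref{th:test}, the solution almost surely stays positive if and only if
\[
q>\frac1H-1,\qquad\text{or}\qquad q=\frac1H-1\ \text{ and }\ a\ge a_H .
\]
If $q=\gamma$ and $a<a_H$, the solution on $[0,\infty)$ reaches zero almost surely. Indeed, the events that zero is reached from the initial value $y$ decrease in $y$. By scaling they all have the same positive probability, so they coincide almost surely. They are thus invariant under the flow $B\mapsto z^{-H}B(z\,\cdot)$ on $[0,\infty)$, which is ergodic because $\rho(s)\to0$.

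The test also decides logarithmic corrections. If $\beta(x)=\big(a_H-l/\log(1/x)\big)x^{-\gamma}$ near zero, the barrier is almost surely avoided if and only if $l\le1/k_H$.
\end{example}

\begin{example}[\emph{Brownian noise}]
For $H=1/2$ and $b(t,y)=a/y$, the solution is a Bessel process of dimension $2a+1$. It stays positive exactly when $a\ge1/2$, and then $\Pp(Y(1)\le\varepsilon)\asymp\varepsilon^{2a+1}$. Theorems~\ref{th:test} and~\ref{th:moments} therefore give $a_{1/2}=1/2$ and $\theta(a)=a+1/2$ for $a\ge1/2$. Hence $k_{1/2}=2$, and \eqref{eq:J} is Feller's integral. Here $\mu_{1/2}=1$, so the lower bound in Theorem~\ref{th:theta} has the correct slope.
\end{example}

\begin{example}[\emph{Fractional CIR and CKLS/CEV models}]
Consider
\[
dV(t)=(\kappa_1-\kappa_2V(t))\,dt+\sigma V(t)^\alpha\,dB(t),\qquad V(0),\kappa_1,\sigma>0,\quad\kappa_2\ge0,\quad\alpha\in(0,1).
\]
Up to the first zero, $Y=V^{1-\alpha}/(\sigma(1-\alpha))$ solves \eqref{eq:SDE} with
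\[
b(t,y)=\frac{\kappa_1}{\sigma}\big(\sigma(1-\alpha)y\big)^{-\frac{\alpha}{1-\alpha}}-\kappa_2(1-\alpha)y .
\]
For $H>1/2$ this is the chain rule, and for $H\le1/2$ we take it as the definition of $V$. By Theorem~\ref{th:test}, $V$ stays positive if $\alpha>1-H$, and reaches zero with positive probability if $\alpha<1-H$. The latter case includes the CIR model, $\alpha=1/2$, for every $H<1/2$ and all values of the other parameters. For $\alpha=1-H$, the process almost surely stays positive if and only if the \emph{fractional Feller condition}
\[
\kappa_1\ge a_H\,H^{1/H-1}\sigma^{1/H}
\]
holds. For $H=1/2$ this reads $\kappa_1\ge\sigma^2/4$, which is the classical condition in Stratonovich form.
\end{example}

\begin{example}[\emph{A critical model of TSB type}]
In the two-sided case let
\[
b(t,y)=\frac{a}{(y-\varphi(t))^{\gamma}}-\frac{a}{(\psi(t)-y)^{\gamma}}-\kappa_3y,\qquad a>0,\quad\kappa_3\in\R .
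\]
By Remark~\ref{rem:two}, the solution is sandwiched if and only if $a\ge a_H$. Corollary~\ref{cor:scheme} applies with $p=1/H$. The scheme therefore converges pathwise with every order $\lambda<H$ whenever the solution is sandwiched. It converges with these orders in $L^r(\Omega;L^\infty([0,1]))$ under the explicit condition $\mu_Ha^{2H}>1+2r$.
\end{example}

\end{document}
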